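\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{pro}{\sc Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\sg}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal bounds for path-dependent SDEs]{Optimal bounds in H\"ormander's theorem\\ for path-dependent SDE\MakeLowercase{s}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohashi, Russo and Shamarova proved that, under a H\"ormander condition stated with vertical derivatives, the smallest eigenvalue of the Malliavin matrix of a path-dependent SDE is below $\eps$ with probability $O(\eps^q)$ for every $q$. We find the optimal rate. It is $\exp(-c\log^2\eps)$ under their assumptions. It is $\exp(-c\,\eps^{-1/(2m-1)})$ if the coefficients and their derivatives are bounded and the brackets of length at most $m$ span uniformly. Both bounds hold for a larger class of equations, which includes discrete delays, and both are attained. For bounded coefficients of Gevrey order $s$, we prove that the density has Gevrey order $\max\{s,m,m+s-2\}$. This is optimal if $\min\{s,m\}\le2$. In the remaining cases we show that no order below $m+(s-2)/2$ holds in general. The proofs use Weyl differencing on Wiener space.
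\end{abstract}

\maketitle

\section{Introduction}

We study how non-degenerate, in the sense of Malliavin, the solution to an $n$-dimensional path-dependent SDE
\begin{equation}\label{sde}
X(t)=x_0+\int_0^t b(r,X)\,dr+\int_0^t\sg(r,X)\,dB_r,\qquad t\in[0,T],
\end{equation}
is under H\"ormander's condition, and how regular its density is. Here $B$ is a $d$-dimensional Brownian motion, the integral is It\^o's, and $b$ and $\sg=(\sg_1,\dots,\sg_d)$ are non-anticipative. We fix $\tau\in(0,T]$, and write $\gamma_\tau$ for the Malliavin matrix of $X(\tau)$ and $\la_\tau$ for its smallest eigenvalue.

Kusuoka and Stroock \cite{KS1} obtained smooth densities for \eqref{sde} in the elliptic case. Degenerate equations with particular kinds of memory were treated by Bell and Mohammed \cite{BM}, Takeuchi \cite{Ta}, and Chhaibi and Ekren \cite{CE}. The last of these papers concerns discrete delays, and it also uses one bracket with the drift or with the delayed noise. Bally and Caramellino \cite{BC} handled brackets of length two for general Wiener functionals. Our starting point is the theorem of Ohashi, Russo and Shamarova \cite[Theorem 5.1]{ORS}. For coefficients that are smooth on an $L_p$-space of paths, $1<p<\frac32$, and under a spanning condition on the vertical Lie brackets of $\sg_1,\dots,\sg_d$ at time $\tau$, it states that
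\begin{equation}\label{ors}
\PP\{\la_\tau\le\eps\}\le C_q\,\eps^q\qquad\text{for all }q\ge1,
\end{equation}
and that $X(\tau)$ has a smooth density. For state-dependent equations, stretched exponential bounds on the reduced Malliavin matrix, with an exponent that is not optimized, go back to \cite[Section 2]{KS2}.

In this paper we replace \eqref{ors} by the optimal estimates. Under assumptions weaker than those of \cite{ORS}, we prove that
\begin{equation}\label{logn}
\PP\{\la_\tau\le\eps\}\le C\exp(-c\log^2\eps),\qquad 0<\eps<1.
\end{equation}
If the bounds on the coefficients and their derivatives are uniform in the path, and the brackets of length at most $m$ span uniformly, then
\begin{equation}\label{str}
\PP\{\la_\tau\le\eps\}\le C\exp\big(-c\,\eps^{-1/(2m-1)}\big),\qquad 0<\eps<1.
\end{equation}
Apart from the constants, \eqref{logn} cannot be improved under the assumptions of \cite{ORS}, and \eqref{str} cannot be improved for any $m$. Our coefficients need only be smooth in the supremum norm. They may contain discrete delays and singular kernels, and the drift need only be measurable in time.

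We also strengthen the conclusion on the density. For bounded coefficients of Gevrey order $s\ge1$, it has Gevrey order
\begin{equation}\label{sstar}
s_*=\max\{s,\ m,\ m+s-2\}.
\end{equation}
Derridj and Zuily \cite{DZ} proved that a sum of squares of analytic vector fields of step $m$ is Gevrey hypoelliptic of every order at least $m$. One might therefore expect the order $\max\{s,m\}$. This equals $s_*$, and is optimal, when $\min\{s,m\}\le2$. For $m\ge3$ and $s>2$, however, we construct path-dependent equations that exclude every order below $m+(s-2)/2$. So the expected order is false for $2<s<2m-2$.

The difficulty in \eqref{str} is to obtain a factor smaller than one from each of many short time blocks. The Jacobian of \eqref{sde} need not be invertible, and the contribution of a block to $\gamma_\tau$ depends on the whole future, so conditional probabilities cannot simply be multiplied. We perturb $N$ blocks of length $h\asymp N^{-2}$ simultaneously. The exceptional events then have probability $e^{-cN}$, while the blocks together contribute at least $cNh^m\asymp N^{1-2m}$ to $\la_\tau$. The argument has three ingredients.
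\begin{itemize}
\item[1.] Shifts of $B$ that run through a group commutator on each block. A mixed derivative of $X(\tau)$ along them equals a multiple of a Lie bracket, up to a small relative error (Proposition \ref{key}).
\item[2.] Weyl differencing on Wiener space, which reduces small-ball probabilities and characteristic functions to such mixed derivatives (Lemma \ref{cube}). The underlying inequality is the box inequality used by Gowers \cite{Gow}. Symmetrization of this type was applied to characteristic functions by G\"otze \cite{Got}.
\item[3.] For the density, a complex shift of the Brownian path, an idea that goes back to Malliavin and Taniguchi \cite{MT}. We combine it with an almost analytic extension of the coefficients (cf.\ \cite{Dy}).
\end{itemize}
No inverse Jacobian, rough path or Norris lemma is needed.

Two questions are not settled here. As in \cite{ORS}, we do not use brackets with the drift. Also, for $m\ge3$ and $s>2$ we only locate the optimal Gevrey order between $\max\{s,m+(s-2)/2\}$ and $m+s-2$.

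Section \ref{s2} contains the assumptions and examples. Section \ref{s3} develops the first two ingredients. Estimates \eqref{logn} and \eqref{str} are proved in Section \ref{s4} (Theorem \ref{thm1}), and Gevrey regularity in Section \ref{s5} (Theorem \ref{thm2}). Section \ref{s6} is devoted to optimality (Theorem \ref{thm3}).

\section{Path-dependent coefficients and H\"ormander's condition}\label{s2}

\subsection{Notation}
Let $\mc D$ be the space of c\`adl\`ag paths $[0,T]\to\R^n$ with the supremum norm $\|\cdot\|$, and let $\mc C$ be the subspace of continuous paths. We set $x(t)=x(0)$ for $t<0$ and $x^t=x(t\wedge\cdot)$. The oscillation of $x$ on an interval $J$ is $\osc_Jx$. For a random variable or a process $U$, $\|U\|_p$ is the $L^p(\Omega)$-norm of $|U|$ or of $\|U\|$, respectively. The Cameron--Martin space is $H$, and $\mc F_t$ is the Brownian filtration.

Each coefficient $V\in\{b,\sg_1,\dots,\sg_d\}$ is a map $[0,T]\times\mc D\to\R^n$ with $V(t,x)=V(t,x^t)$. It is Borel in $t$ and has Fr\'echet derivatives $\pl^jV$ of all orders in $x$.

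Fix $\tau_0\in(0,\tau)$, a finite Borel measure $\nu$ on $[0,T]$, and delays $\rho_1,\dots,\rho_L>\tau-\tau_0$, where $L\ge0$. Put $\rho_0=0$. For $r\le t$, define
\[
\pi_{r,t}u=u\ind_{[0,r)}+u(t)\ind_{[r,T]},\qquad
\omega(r,t,x)=(t-r)^{1/2}+\nu[r,t)+\sum_{l=0}^L\osc_{[r-\rho_l,t-\rho_l]}x .
\]
Thus $\pi_{r,t}$ compresses the motion of $u$ during $[r,t]$ into a jump at time $r$.

Finally, $\chi:\R^n\to\R^n$ is a smooth compactly supported map with $|\chi|\le2$ and $\chi(y)=y$ for $|y|\le1$. We write $\chi_R(y)=R\chi(y/R)$.

\subsection{Standing assumptions}
For $j\ge0$ and $x\in\mc C$, consider the bounds
\begin{gather}
\|\pl^jV(t,x)\|\le\La_j,\qquad t\in[0,T],\quad V\in\{b,\sg_1,\dots,\sg_d\},\label{c1}\\
\big|\pl^j\sg(t,x)[u_1,\dots,u_j]-\pl^j\sg(r,x)[\pi_{r,t}u_1,\dots,\pi_{r,t}u_j]\big|\le\La_j\,\omega(r,t,x).\label{c2}
\end{gather}
In \eqref{c2}, $\tau_0\le r\le t\le\tau$, and the $u_i\in\mc D$ have norm at most $1$ and vanish on $[0,\tau_0)$. This condition is not imposed on $b$. We use three classes of coefficients.
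\begin{itemize}
\item[\bf(P)] \eqref{c1} and \eqref{c2} hold with $\La_j=C_j(1+\|x\|)^{C_j}$, the first derivatives are bounded on $[0,T]\times\mc C$, and $\nu[\tau-\delta,\tau)=O(\delta^\alpha)$ for some $\alpha>0$.
\item[\bf(B)] \eqref{c1} and \eqref{c2} hold with constants $\La_j$.
\item[\bf(G$_s$)] \eqref{c1} and \eqref{c2} hold with $\La_j=C^{j+1}j!^s$, and \eqref{c1} holds for all $x\in\mc D$.
\end{itemize}

We recall the facts of Malliavin calculus that we need. If the coefficients are smooth on $\mc C$, with bounded first derivatives and with polynomial growth of all derivatives, then \eqref{sde} has a unique solution and $X(\tau)\in\mathbb D^\infty$. Moreover, for $v\in H$, the derivative $\pl_vX(\tau)=\langle DX(\tau),v\rangle_H$ is given by the linearized equation \cite[Section 2]{KS1}. If also \eqref{ors} holds, then $X(\tau)$ has a smooth density \cite[Section 2.1]{Nu}. Two elements of $\mathbb D^{1,2}$ have the same derivative a.s.\ on the event where they coincide \cite[Proposition 1.3.16]{Nu}.

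\begin{lem}\label{trunc}
Assume {\rm(P)}. For $R\ge2$, the coefficients $V(t,\chi_R\circ x)$ satisfy {\rm(B)} with $\La_j\le R^{C_j'}$.
\end{lem}

\begin{proof}
Their derivatives are sums of terms $\pl^lV(t,\chi_R\circ x)[U_1,\dots,U_l]$. Each $U_i$ has the form $\psi(x(\cdot))[u_{i_1}(\cdot),u_{i_2}(\cdot),\dots]$, where $\psi$ is a derivative of $\chi_R$. This gives \eqref{c1}. Let $U_i'$ be the same expression formed with the paths $\pi_{r,t}u$. On $[0,r]$, the paths $\pi_{r,t}U_i$ and $U_i'$ differ only at $r$, and by at most $\sup|\psi'|\osc_{[r,t]}x$. Hence \eqref{c2} follows from \eqref{c1} and \eqref{c2} for $V$.
\end{proof}

\subsection{Lie brackets and H\"ormander's condition}
Let $I=(\alpha_1,\dots,\alpha_k)\in\{1,\dots,d\}^k$ be a word, and let $|I|=k$. We denote by $\sg_I(t,x)$ the value at $y=0$ of $[W_{\alpha_1},[\dots,[W_{\alpha_{k-1}},W_{\alpha_k}]\dots]]$, where
\[
W_\alpha(y)=\sg_\alpha(t,x+y\ind_{[t,T]}),\qquad [U,W]=W'U-U'W.
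\]
These are the vertical brackets of \cite{ORS}. Set
\[
\Theta=\inf_{|z|=1}\sum_{1\le|I|\le m}(z,\sg_I(\tau,X))^2 .
\]
We use H\"ormander's condition in two forms.
\begin{itemize}
\item[\bf(H$_m$)] $\Theta$ is a.s.\ bounded below by a positive constant.
\item[\bf(H$'_m$)] $\E\,\Theta^{-q}<\infty$ for all $q\ge1$.
\end{itemize}

\subsection{Examples of path-dependent coefficients}\label{exs}
\subsubsection*{The coefficients of \cite{ORS}}
These have the form $V(t,x)=\bar V(t,x^t,x(t))$, where $\bar V(t,\cdot)$ is smooth on $\mc E_p=L_p(\mu)\oplus\R^n$, $p<\frac32$, and $\mu$ is Lebesgue measure on $[\tau_0,\tau)$. By (A1)--(A4) of \cite{ORS}, the first derivatives are bounded. All derivatives in the path, and their time derivatives on $[\tau_0,\tau]$, grow polynomially on continuous paths. Between the two terms in \eqref{c2}, the time changes by $t-r$, the base point by at most $C\osc_{[r,t]}x$ in $\mc E_p$, and each direction by at most $2(t-r)^{1/p}$ in $\mc E_p$. So (P) holds with $\nu=0$ and $L=0$.

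Assumption (A5) of \cite{ORS} gives $\E\,\Theta^{-q}\le C\Phi^q$ for all $q$, with $m=\mc N(\tau)+1$. (We include the fields $\sg_\alpha$ themselves in (A5), as is done in the examples there.) Letting $q\to\infty$ gives (H$_m$). If $C$ is allowed to depend on $q$, one gets (H$'_m$).

\subsubsection*{Discrete delays and singular kernels}
Let
\[
\sg(t,x)=A\big(t,x(t),x(t-\rho_1),\dots,x(t-\rho_L),\zeta(t,x)\big),
\]
where each component of $\zeta$ is
\[
\int_{[0,t)}\Phi(r,x(r))\,\nu(dr)\qquad\text{or}\qquad\int_0^t(t-r)^{-a}\Phi(r,x(r))\,dr,\quad 0\le a\le\tfrac12 .
\]
Suppose that the spatial derivatives of $A$ and $\Phi$ of all orders $j\ge0$ are bounded, and that those of $A$ are uniformly $\frac12$-H\"older in $t$. The delayed arguments have zero derivative in the directions allowed in \eqref{c2}. The two integrals contribute $O(\nu[r,t))$ and $O((t-r)^{1-a})$ to its left-hand side. So $\sg$ satisfies (B), and it satisfies (G$_s$) if the bounds on $A$ and $\Phi$ are $C^{j+1}j!^s$. There is no condition on the support of $\nu$.

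\section{Lie brackets as mixed derivatives of the solution}\label{s3}

In this section we assume (B). Constants $C,c>0$ depend only on $n,d,m,L$. We fix $\La\ge\max_{j\le m}\La_j$, and take $\La$ larger than a suitable such constant.

\subsection{Estimates on blocks}
Let $\ka\in(0,1]$, and let $N\ge2$ be an integer such that
\begin{equation}\label{win}
1/N\le\tau-\tau_0,\qquad \nu[\tau-1/N,\tau)\le\ka .
\end{equation}
Define
\[
h=\ka^2/N^2,\qquad t_i=\tau-(N-i)h,\qquad J_i=[t_{i-1},t_i],\qquad [U]=\sum_{i=1}^N\osc_{J_i}U .
\]
A \emph{shift} is a deterministic Lipschitz path $w$ in $\R^d$ that vanishes on $[0,t_0]$ and has total variation at most $\ka$. Given a shift, we put $Z_t=(t,B_t+w_t)$ and consider integrals on $[t_0,\tau]$.

\begin{lem}\label{blocks}
Let $Q$ be progressively measurable, $q\ge1$, and $p=2qN$.
\begin{itemize}
\item[(a)] $\big\|\int_{t_0}^\cdot Q\,dZ\big\|_p\le C_q\ka\|Q\|_p$.
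\item[(b)] If $|Q|\le\bar Q$, where $\bar Q$ is positive, continuous, adapted and non-decreasing, then $\big[\int Q\,dZ\big]\le\bar Q_\tau\,\Xi$ with $\|\Xi\|_p\le C_q\ka$.
\end{itemize}
\end{lem}

\begin{proof}
The finite variation part of $Z$ has variation at most $2\ka$, so only $\int Q\,dB$ matters. The constant in the Burkholder--Davis--Gundy inequality for the $L^p$-norm is $O(\sqrt p)$ \cite{Da}. Since $pNh=2q\ka^2$, this gives (a).

For (b), let $M=\int\bar Q^{-1}Q\,dB$. Integration by parts gives $\osc_{J_i}\int\bar Q\,dM\le4\bar Q_\tau\osc_{J_i}M$. The integrand of $M$ is bounded by $1$, so the exponential martingale inequality yields
\[
\E\big[\exp\big(c(\osc_{J_i}M)^2/h\big)\,\big|\,\mc F_{t_{i-1}}\big]\le2 .
\]
Thus $U=h^{-1}\sum_i(\osc_{J_i}M)^2$ satisfies $\E e^{cU}\le2^N$, and $\|U\|_p\le C(N+p)$. Finally, $[M]\le\sqrt{NhU}$.
\end{proof}

Call $x\in\mc C$ \emph{admissible} if $\sum_{l=1}^L[x(\cdot-\rho_l)]\le\La^2\ka$. Let $\mc A$ be the set of admissible $x$ such that
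\[
\min_{|z|=1}\max_{|I|\le m}|(z,\sg_I(t_0,x))|\ge1/\La .
\]
Both conditions involve only $x^{t_0}$.

\begin{lem}\label{past}
If $\ka\le\La^{-m-4}$, then $\PP\{X\notin\mc A,\ \Theta\ge1/\La\}\le e^{-N}$.
\end{lem}

\begin{proof}
Since $\pi_{r,t}(y\ind_{[t,T]})=y\ind_{[r,T]}$, condition \eqref{c2} implies
\begin{equation}\label{brc}
|\sg_I(t,x)-\sg_I(r,x)|\le C\La^m\omega(r,t,x),\qquad |I|\le m .
\end{equation}
Lemma \ref{blocks}(b), applied to the blocks and to their translates, gives $\|\sum_i\omega(t_{i-1},t_i,X)\|_{2N}\le C\La\ka$. So this sum is at most $\La^2\ka$ with probability at least $1-e^{-N}$. In that case $X$ is admissible and $|\sg_I(\tau,X)-\sg_I(t_0,X)|\le1/\La$. If $\Theta\ge1/\La$, then $\max_I|(z,\sg_I(\tau,X))|\ge c\La^{-1/2}\ge2/\La$ for every unit vector $z$.
\end{proof}

\subsection{Commutator shifts}
The following lemma is classical.

\begin{lem}\label{comm}
For each $k$ there are step functions $\phi_1,\dots,\phi_k$ on $[0,1]$ with the following property. Let $W_1,\dots,W_k$ be smooth vector fields that depend smoothly on $\eps\in\R^k$. For small $\eps$, the solution to $\dot y=\sum_j\eps_j\phi_j(t)W_j(y)$, $y(0)=0$, satisfies $y(1)=\eps_1\cdots\eps_kF(\eps)$. Here $F$ is smooth, and $F(0)$ is the value of $[W_1,[\dots,W_k]\dots]$ at $y=0$, $\eps=0$.
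\end{lem}

\begin{proof}
Treat the dependence of the fields on $\eps$ as a separate parameter, and argue for all starting points. For $k=1$ take $\phi_1=1$. Let $\Psi$ be the time-one map already constructed for $W_2,\dots,W_k$, and let $U$ be the bracket of these fields. The map $\Psi^{-1}\circ e^{-\eps_1W_1}\circ\Psi\circ e^{\eps_1W_1}$ is produced by concatenated step controls. It is the identity if some $\eps_j$ vanishes. Its derivative in $\eps_1$ at $\eps_1=0$ is
\[
W_1-(\Psi')^{-1}W_1\circ\Psi=\eps_2\cdots\eps_k\big([W_1,U]+O(|\eps|)\big).\qedhere
\]
\end{proof}

Fix a word $I=(\alpha_1,\dots,\alpha_k)$ with $k\le m$, and let $e_1,\dots,e_d$ be the standard basis. For $g\in[-1,1]^N$, define $v_j(g)$, vanishing on $[0,t_0]$ and constant after $\tau$, by
\[
\dot v_j(g)(t)=\eta\,g_i\,h^{-1}\phi_j\Big(\frac{t-t_{i-1}}h\Big)e_{\alpha_j},\quad t\in J_i,\qquad \eta=a\sqrt h=\frac{a\ka}N .
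\]
Its variation is at most $Ca\ka$, and $\|v_j(g)\|_H^2\le Ca^2N$. Put $c_0=2^{-m-3}$. We fix $a=a(m)\in(0,1]$ so small that every sum $v$ of at most $4^m$ such functions is a shift with $\|v\|_H^2\le c_0N$.

\subsection{Expansion of the mixed derivative}
Let $x$ be admissible and let $w$ be a shift. Let $X^w$ solve $dX^w=(b,\sg)(t,X^w)\,dZ$ on $[t_0,\tau]$ and equal $x$ on $[0,t_0]$. By Girsanov's theorem and pathwise uniqueness, $X^w(B)=X^0(B+w)$ a.s.

Fix $g^1,\dots,g^k\in[-1,1]^N$ and write $v_j=v_j(g^j)$. All derivatives of the coefficients are bounded. As usual, it follows that $\eps\mapsto X^{w+\sum\eps_jv_j}$ is smooth in every $L^p$ and that its derivatives solve the formally differentiated equations. For non-empty $S\subset\mathbf k=\{1,\dots,k\}$, put
\[
Y^S=\eta^{-|S|}\Big(\prod_{j\in S}\pl_{\eps_j}\Big)X^{w+\sum\eps_jv_j}\Big|_{\eps=0}.
\]

We write $F\prec A$ if for each $q\ge1$ there is $C=C(q,n,d,m,L)$ such that
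\[
\|F\|_{2qN}\le\La^CA\qquad\text{whenever }\ka\le\La^{-C}.
\]
Such bounds can be added and multiplied. If $F\prec\ka A$ and $\delta>0$, Markov's inequality gives $\PP\{|F|\ge\delta A\}\le(\La^C\ka/\delta)^{2N}$.

\begin{pro}\label{key}
Uniformly in $N$, $x$, $w$ and $g^1,\dots,g^k$, we have $Y^S\prec1$ for $S\ne\mathbf k$, $Y^{\mathbf k}\prec N$, and
\begin{equation}\label{exp}
Y^{\mathbf k}(\tau)-\sg_I(t_0,x)\sum_{i=1}^Ng_i^1\cdots g_i^k\ \prec\ \ka N .
\end{equation}
This remains true if some components of $B$ are replaced by zero.
\end{pro}

\begin{proof}
The noise enters only through Lemma \ref{blocks}, whose proof allows zero components. Write $X=X^w$ and $\omega_i=\omega(t_{i-1},t_i,X)$. By \eqref{win}, admissibility and Lemma \ref{blocks}(b), $\sum_i\omega_i\prec\ka$.

\emph{Step 1: the equations.} For $Q\subset\mathbf k$ let
\[
V^Q(t)=\sum_{\mc P}\pl^{|\mc P|}V(t,X)[Y^P:P\in\mc P],
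\]
where $\mc P$ runs over the partitions of $Q$, and $V^\varnothing(t)=V(t,X)$. Then $Y^S=M^S+F^S$ with
\[
M^S=\int_{t_0}^\cdot(b,\sg)^S\,dZ,\qquad F^S=\eta^{-1}\sum_{j\in S}\int_{t_0}^\cdot\sg^{S\setminus\{j\}}\,dv_j .
\]

\emph{Step 2: freezing the past on one block.} Fix $i$ and a sample point, and put $r=t_{i-1}$. Let $x_\eps=X+\sum_{P\ne\varnothing}\big(\prod_{j\in P}\eps_j\big)Y^P$. On $J_i$, solve the ODE
\[
dy=\eta^{-1}\sg\big(r,x_\eps+y\ind_{[r,T]}\big)\sum_j\eps_j\,dv_j,\qquad y(r)=0,
\]
and let $y_i^S=\big(\prod_{j\in S}\pl_{\eps_j}\big)y|_{\eps=0}$. By Lemma \ref{comm},
\begin{equation}\label{ends}
y_i^S(t_i)=0\quad\text{for }S\ne\mathbf k,\qquad y_i^{\mathbf k}(t_i)=g_i^1\cdots g_i^k\,\sg_I(t_{i-1},X).
\end{equation}
Differentiating the ODE gives $y_i^S=\eta^{-1}\sum_{j\in S}\int_r^\cdot\sg_{(i)}^{S\setminus\{j\}}dv_j$, where
\[
\sg_{(i)}^Q(t)=\sum_{\mc P}\pl^{|\mc P|}\sg(r,X)\big[Y^P+y_i^P(t)\ind_{[r,T]}:P\in\mc P\big].
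\]
In what follows, $P$ runs over the non-empty proper subsets of $S$. Set
\[
E_i^S=\sup_{t\in J_i}|F^S(t)-F^S(r)-y_i^S(t)|,\qquad K_S=1+\sum_P\big(\|Y^P\|+\max_i\|y_i^P\|\big).
\]
On $[0,r]$, the paths $\pi_{r,t}Y^P$ and $Y^P+y_i^P(t)\ind_{[r,T]}$ differ only at $r$, and by at most $E_i^P+\osc_{J_i}M^P$. We use this, \eqref{c1} and \eqref{c2} to compare $\sg^Q$ with $\sg_{(i)}^Q$. Since $\eta^{-1}v_j$ has variation at most $C$ on $J_i$, we obtain
\begin{equation}\label{rec}
\|y_i^S\|\le C\La K_S^k,\qquad E_i^S\le C\La K_S^k\Big(\omega_i+\sum_P\big(E_i^P+\osc_{J_i}M^P\big)\Big).
\end{equation}

\emph{Step 3: induction on $|S|$.} Let $A_S=1$ for $S\ne\mathbf k$, and $A_{\mathbf k}=N$. We claim that
\[
\max_i\|y_i^S\|\prec1,\qquad\sum_iE_i^S\prec\ka,\qquad Y^S\prec A_S,\qquad[M^S]\prec\ka A_S .
\]
Assume this for the proper subsets of $S$. Then $K_S\prec1$, and \eqref{rec} gives the first two bounds. By \eqref{ends},
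\[
\|F^S\|\le\sum_iE_i^S+\sum_i|y_i^S(t_i)|+\max_i\|y_i^S\|\prec A_S .
\]
The integrand of $M^S$ is bounded at time $t$ by
\[
\bar Q_t=C\La\Big(\|(Y^S)^t\|+\Big(1+\sum_P\|(Y^P)^t\|\Big)^k\Big).
\]
Lemma \ref{blocks}(a) gives $\|Y^S\|_p\le C_q\ka\La(\|Y^S\|_p+\|K_S^k\|_p)+\|F^S\|_p$. For $C_q\ka\La\le\frac12$ the first term is absorbed, so $Y^S\prec A_S$. Lemma \ref{blocks}(b) then gives the last bound of the claim.

Summing the increments over the blocks and using \eqref{ends}, we find
\[
\Big|Y^{\mathbf k}(\tau)-\sum_ig_i^1\cdots g_i^k\,\sg_I(t_{i-1},X)\Big|\le[M^{\mathbf k}]+\sum_iE_i^{\mathbf k}\prec\ka N .
\]
By \eqref{brc}, $\max_i|\sg_I(t_i,X)-\sg_I(t_0,x)|\prec\ka$. This proves \eqref{exp}.
\end{proof}

\subsection{Weyl differencing on Wiener space}
A \emph{cube} is a family of shifts
\[
w_\la=w_0+\sum_{j<k}\la_jv_j(g^j),\qquad\la\in[0,1]^{k-1},
\]
with the following properties. The shift $w_0$ is a sum of at most $(k-1)(2^{k-1}+1)$ functions $v_j(g)$. The vectors $g^j$ lie in $\{-1,0,1\}^N$. Their coordinatewise product $g^k:=g^1\cdots g^{k-1}$ has $N'\ge2^{-k}N$ non-zero entries. For $k=1$ this means $w_0=0$ and $g^1=(1,\dots,1)$. For a cube, the sum in \eqref{exp} equals $N'$.

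For a vertex $\la\in\{0,1\}^{k-1}$ let $|\la|=\sum_j\la_j$. For a smooth function $F$ of $\la$, set
\[
\Delta F=\sum_{\la\in\{0,1\}^{k-1}}(-1)^{k-1-|\la|}F(\la)=\int_{[0,1]^{k-1}}\pl_{\la_1}\cdots\pl_{\la_{k-1}}F\,d\la .
\]
Let $\mathsf C$ denote complex conjugation.

\begin{lem}\label{cube}
Let $G$ be a measurable functional with $|G|\le1$. Suppose that, for some $A\ge1$ and every cube,
\[
\Big|\E\prod_{\la\in\{0,1\}^{k-1}}\mathsf C^{|\la|}G(B+w_\la)\Big|\le Ae^{-N/4}.
\]
Then $|\E G(B)|\le2Ae^{-cN}$.
\end{lem}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. For $u\in H$ put $\mc E_u=\exp(-\int\dot u\,dB-\frac12\|u\|_H^2)$. The Cameron--Martin formula reads $\E G(B)=\E[G(B+u)\mc E_u]$.

Let $\theta^{j,0},\theta^{j,1}$, $j<k$, be uniformly distributed on $\{0,1\}^N$, independent of each other and of $B$. For any function $f$, applying the Cauchy--Schwarz inequality $k-1$ times gives
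\[
|\E_\theta f(\theta^{1,0},\dots,\theta^{k-1,0})|^{2^{k-1}}\le\E_\theta\prod_\la\mathsf C^{|\la|}f(\theta^{1,\la_1},\dots,\theta^{k-1,\la_{k-1}}).
\]
Let $u_\la=\sum_{j<k}v_j(\theta^{j,\la_j})$ and $u=\sum_\la u_\la$. Average the Cameron--Martin formula for $u_0$ over $\theta$. Jensen's inequality in $B$, followed by the last display, gives
\[
|\E G|^{2^{k-1}}\le\E_\theta\,\E\prod_\la\mathsf C^{|\la|}G(B+u_\la)\,\mc E_{u_\la}.
\]
For fixed $\theta$, the product $\prod_\la\mc E_{u_\la}$ is $\mc E_u$ times a constant not exceeding $e^{\|u\|_H^2/2}\le e^{c_0N}$. Hence
\[
|\E G|^{2^{k-1}}\le e^{c_0N}\,\E_\theta\Big|\E\prod_\la\mathsf C^{|\la|}G(B+u_\la-u)\Big| .
\]
The shifts $u_\la-u$ are the vertices of a cube with $g^j=\theta^{j,1}-\theta^{j,0}$, unless $N'<2^{-k}N$. The number $N'$ is binomial with mean $2^{1-k}N$. By Chernoff's bound, the exception has probability at most $\exp(-2^{-k-2}N)\le e^{-2c_0N}$. Since $c_0\le\frac1{16}$, we get $|\E G|^{2^{k-1}}\le2Ae^{-c_0N}$.
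\end{proof}

\section{The Malliavin matrix under H\"ormander's condition}\label{s4}

We can now state the main result. By Subsection \ref{exs}, part (a) contains \cite[Theorem 5.1]{ORS}, and part (b) applies under the assumptions of that theorem.

\begin{thm}\label{thm1}
Let $X$ be the solution to \eqref{sde}, and let $0<\eps<1$.
\begin{itemize}
\item[(a)] Under {\rm(P)} and {\rm(H$'_m$)}, $\PP\{\la_\tau\le\eps\}\le C_q\eps^q$ for all $q\ge1$.
\item[(b)] Under {\rm(P)} and {\rm(H$_m$)}, $\PP\{\la_\tau\le\eps\}\le C\exp(-c\log^2\eps)$.
\item[(c)] Under {\rm(B)} and {\rm(H$_m$)}, $\PP\{\la_\tau\le\eps\}\le C\exp(-c\,\eps^{-1/(2m-1)})$.
\end{itemize}
The constants are positive and independent of $\eps$. In each case $X(\tau)$ has a smooth density.
\end{thm}

We first treat a fixed direction.

\begin{pro}\label{dir}
Assume {\rm(B)}, and let $\La$ be as in Section \ref{s3}. There are $C_1,C_2,c>0$, depending only on $n,d,m,L$, with the following property. If $\ka=\La^{-C_1}$ and $N$ satisfies \eqref{win}, then for every unit vector $z$,
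\[
\PP\big\{(\gamma_\tau z,z)\le\La^{-C_2}N^{1-2m},\ \Theta\ge1/\La\big\}\le3e^{-cN}.
\]
\end{pro}

\begin{proof}
Put $\delta=\La^{-C_2}N^{1-2m}$. By Lemma \ref{past}, we may condition on $\mc F_{t_0}$ and assume that $x=X^{t_0}\in\mc A$. Let $I$ be the first word, in some fixed order, with $k=|I|\le m$ and $|(z,\sg_I(t_0,x))|\ge1/\La$. Let $G$ be the indicator of the event
\[
\big\{|(z,\pl_{v_k(g)}X^0(\tau))|\le\sqrt{\delta N}\ \text{ for all }g\in\{-1,0,1\}^N\big\}.
\]
Since $\|v_k(g)\|_H^2\le N$, the conditional probability of $(\gamma_\tau z,z)\le\delta$ is at most $\E G$.

Take a cube, and let $U=\Delta\,(z,\pl_{v_k(g^k)}X^{w_\la}(\tau))$. If $G(B+w_\la)=1$ at all vertices, then $|U|\le2^{k-1}\sqrt{\delta N}$. On the other hand, integrating \eqref{exp} over $\la$ gives
\[
\eta^{-k}U-N'(z,\sg_I(t_0,x))\prec\ka N .
\]
For large $C_1$, it follows that $|U|\ge2^{-k-1}\eta^kN/\La$ with probability at least $1-e^{-N}$. The two bounds on $|U|$ are incompatible if
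\[
\delta<16^{-m}\La^{-2}\eta^{2m}N=16^{-m}\La^{-2}(a\ka)^{2m}N^{1-2m},
\]
which holds for large $C_2$. So $\E\prod_\la G(B+w_\la)\le e^{-N}$, and Lemma \ref{cube} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that an event $\mc G$ satisfies $\PP(\mc G\cap\{(\gamma_\tau z,z)\le4\eps\})\le3e^{-cN}$ for all unit $z$. On $\{\operatorname{tr}\gamma_\tau\le M^2\}$, the function $z\mapsto(\gamma_\tau z,z)^{1/2}$ is $M$-Lipschitz. Take a net of mesh $\sqrt\eps/M$ in the sphere, with $M=e^{cN/(2n)}$. This gives
\begin{equation}\label{net}
\PP(\mc G\cap\{\la_\tau\le\eps\})\le M^{-2}\,\E\operatorname{tr}\gamma_\tau+C(M/\sqrt\eps)^ne^{-cN}\le C\eps^{-n/2}e^{-c'N}.
\end{equation}

(c) Fix $\La$ with $\Theta\ge1/\La$ a.s., and take $N=\lfloor(4\La^{C_2}\eps)^{-1/(2m-1)}\rfloor$. For small $\eps$, \eqref{win} holds because $\nu[\tau-1/N,\tau)\to0$. Proposition \ref{dir} and \eqref{net} with $\mc G=\Omega$ give the claim.

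(a), (b) For large $R$, the coefficients of Lemma \ref{trunc} satisfy the assumptions of Section \ref{s3} with $\La=R^{C_3}$, where $C_3\ge1$. On $\{\|X\|<R\}$, the truncated equation has the same solution, the same $\Theta$ and the same Malliavin matrix as \eqref{sde}. Take
\[
R=\eps^{-\beta},\qquad N=\lfloor\eps^{-1/(4m)}\rfloor,\qquad\mc G=\{\|X\|<R,\ \Theta\ge1/R\}.
\]
Fix $\beta>0$ small enough. Then, for small $\eps$, we have $4\eps\le\La^{-C_2}N^{1-2m}$, and \eqref{win} holds by the assumption on $\nu$ in (P). Proposition \ref{dir} and \eqref{net} give
\[
\PP\{\la_\tau\le\eps\}\le C\eps^{-n/2}e^{-c'N}+\PP\{\|X\|\ge R\}+\PP\{\Theta<1/R\}.
\]
The last term is $O(\eps^q)$ for every $q$ under (H$'_m$), and it vanishes for small $\eps$ under (H$_m$). By linear growth and the $O(\sqrt p)$ bound in the Burkholder--Davis--Gundy inequality,
\[
\|X^t\|_p^2\le C+Cp\int_0^t(1+\|X^r\|_p^2)\,dr,\qquad p\ge2 .
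\]
Hence $\|X\|_p\le e^{Cp}$. Taking $p=c\log R$ gives $\PP\{\|X\|\ge R\}\le C\exp(-c\log^2R)$. This proves (a) and (b).

In all three cases \eqref{ors} holds, so the density is smooth.
\end{proof}

\section{Gevrey regularity of the density}\label{s5}

We say that $X(\tau)$ has \emph{Gevrey order} $s'$ if
\[
|\E e^{\ii(\xi,X(\tau))}|\le C\exp(-c|\xi|^{1/s'}),\qquad\xi\in\R^n,
\]
for some $C,c>0$. By Fourier inversion, the derivatives of order $j$ of the density are then bounded by $C^{j+1}j!^{s'}$. For $s'=1$ the density is real analytic.

\begin{thm}\label{thm2}
Assume {\rm(G$_s$)}, with $s\ge1$, and {\rm(H$_m$)}. Then $X(\tau)$ has Gevrey order $s_*=\max\{s,m,m+s-2\}$.
\end{thm}

\subsection{Extension of the coefficients to complex paths}
Let $R_j=c_*j^{1-s}$. For $x,y\in\mc D$ put $\bar y=y\ind_{[\tau_0,T]}$ and
\[
\tilde V(t,x+\ii y)=V(t,x)+\sum_{j\ge1}\frac{\ii^j}{j!}\,\pl^jV(t,x)[\chi_{R_j}\circ\bar y,\dots,\chi_{R_j}\circ\bar y].
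\]
We identify $\mathbb C^n$ with $\R^{2n}$, and $\pl$ still denotes the real derivative.

\begin{lem}\label{ext}
If $c_*>0$ is small, then $\tilde b$ and the $2d$ fields $\tilde\sg_\alpha$, $\ii\tilde\sg_\alpha$ satisfy {\rm(B)} in $\R^{2n}$. Suppose that $\|y\|<R_J$, and that $y$ and the complex path $u$ vanish on $[0,\tau_0)$. Then
\begin{equation}\label{dbar}
\big|\pl\tilde V(t,x+\ii y)[\ii u]-\ii\,\pl\tilde V(t,x+\ii y)[u]\big|\le Ce^{-J}\|u\|.
\end{equation}
\end{lem}

\begin{proof}
The $l$-th derivative of the $j$-th term is a sum of at most $(j+1)^l$ expressions. Each is bounded by
\[
C_l\,j!^{-1}C^{j+l+1}(j+l)!^s(2R_j)^jR_j^{-l}\le C_l'\,j^{C_l'}(2Cc_*)^j .
\]
For small $c_*$, that derivative is therefore $O_l(e^{-j})$. The argument of Lemma \ref{trunc} gives \eqref{c2} for this term at the cost of a further factor $C_lj/R_j$, so again with a constant $O_l(e^{-j})$. Summing over $j$ proves (B).

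The expression in \eqref{dbar} is conjugate-linear in $u$, so we may take $u$ real. The terms with $j>J$ contribute $O(e^{-J})\|u\|$. In the other terms, $\chi_{R_j}$ is the identity near the range of $y$. Their contribution telescopes to $-\ii^{J+1}\pl^{J+1}V(t,x)[y,\dots,y,u]/J!$, which is also $O(e^{-J})\|u\|$.
\end{proof}

At a real path and a time $t\ge\tau_0$, the vertical Taylor series of $\tilde\sg_\alpha$ is the complexification of that of $\sg_\alpha$. Hence the brackets of the $\tilde\sg_\alpha$ there are the $\sg_I$. Replacing one field $\tilde\sg_\alpha$ by $\ii\tilde\sg_\alpha$ multiplies the bracket by $\ii$.

The extended equation defines $X^w$ for $\mathbb C^d$-valued shifts $w$, and it gives the original $X^w$ when $w$ is real. Proposition \ref{key} applies to it, with zero noise in front of the fields $\ii\tilde\sg_\alpha$.

\subsection{Proof of Theorem \ref{thm2}}
Fix $\La$ large enough for both equations, and such that $\Theta\ge1/\La$ a.s. The constant $\ka$ will be taken small, independently of $\xi$. Let $|\xi|$ be large and $N=\lfloor c_1|\xi|^{1/s_*}\rfloor$, where $c_1>0$ is small depending on $\ka$.

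We condition on $\mc F_{t_0}$ and use Lemmas \ref{past} and \ref{cube}. It is enough to fix $x\in\mc A$, a word $I$ of length $k\le m$ with $|(\xi,\sg_I(t_0,x))|\ge|\xi|/\La$, and a cube, and to prove that
\begin{equation}\label{goal}
|\mc I|\le Ce^{-N/4},\qquad\text{where }\ \mc I=\E\exp\big(\ii\,\Delta(\xi,X^{w_\la}(\tau))\big).
\end{equation}
Replacing $\xi$ by $-\xi$ if necessary, we assume $(\xi,\sg_I(t_0,x))>0$. Define $\beta>0$ by
\[
\beta\,\eta^kN'\,(\xi,\sg_I(t_0,x))=N .
\]
Then $\beta\eta^k|\xi|\le2^k\La$. So $\beta\le N^{k-s_*}$ for small $c_1$, and by \eqref{sstar},
\begin{equation}\label{beta}
\beta\le\min\{1,N^{2-s}\},\qquad\text{and}\qquad\beta\le N^{1-s}\ \text{ if }k=1 .
\end{equation}
Let $v=\beta v_k(g^k)$. For $\zeta=\zeta_1+\ii\zeta_2$ in the rectangle $\mc Q=[-1,1]+\ii[0,1]$, put
\[
X^{\la,\zeta}=X^{w_\la+\zeta v},\qquad\Phi(\zeta)=\Delta(\xi,X^{\la,\zeta}(\tau)),
\]
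where the scalar product is extended bilinearly.

\emph{Step 1: the phase is almost linear.} Apply \eqref{exp} with the last field $\tilde\sg_{\alpha_k}$, and then with the last field $\ii\tilde\sg_{\alpha_k}$. After integration over $\la$, we obtain
\[
\pl_{\zeta_1}\Phi-N\prec\ka N,\qquad\pl_{\zeta_2}\Phi-\ii N\prec\ka N
\]
uniformly on $\mc Q$. Kolmogorov's chaining argument in two parameters has a constant that is uniform in the exponent $p\ge4$. For a continuous version of $\Phi$, it gives $\sup_{\mc Q}|\Phi(\zeta)-\Phi(0)-N\zeta|\prec\ka N$. So, for small $\ka$, the event
\[
\Omega_0=\Big\{\sup_{\mc Q}|\Phi(\zeta)-\Phi(0)-N\zeta|\le N/10\Big\}
\]
has probability at least $1-e^{-2N}$. Note that $\Phi(0)$ is real.

\emph{Step 2: the phase is almost holomorphic.} By Proposition \ref{key}, $\pl_{\zeta_j}X^{\la,\zeta}\prec\beta\eta$ if $k\ge2$, and $\pl_{\zeta_j}X^{\la,\zeta}\prec\beta\eta N$ if $k=1$. The process $X^{\la,\zeta_1}$ is real. Hence \eqref{beta} gives $\operatorname{Im}X^{\la,\zeta}\prec\ka N^{1-s}$ in both cases. For small $\ka$ and each $\la,\zeta$, it follows that
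\[
\PP\{\|\operatorname{Im}X^{\la,\zeta}\|\ge R_{8N}\}\le e^{-8N}.
\]
Let $u=\pl_{\zeta_1}X^{\la,\zeta}$, $U=\pl_{\zeta_2}X^{\la,\zeta}-\ii u$ and $\tilde V=(\tilde b,\tilde\sg)$. The source terms in $dv$ cancel, and
\[
dU=\big(\pl\tilde V[U]+\pl\tilde V[\ii u]-\ii\,\pl\tilde V[u]\big)\,dZ,\qquad U(t_0)=0 .
\]
We use Lemma \ref{blocks}(a), whose proof also covers $p=2$, and \eqref{dbar} with $J=8N$. With the Cauchy--Schwarz inequality they give $\|U\|_2\le C(e^{-8N}+e^{-2N})\|u\|_4\le Ce^{-2N}$. Thus $\|\bar\pl\Phi(\zeta)\|_2\le C|\xi|e^{-2N}$.

\emph{Step 3: moving the contour.} Define
\[
\mc E(\zeta)=\exp\Big(-\zeta\int\dot v\,dB-\tfrac12\zeta^2\|v\|_H^2\Big),\qquad F(\zeta)=\E\big[\ind_{\Omega_0}e^{\ii\Phi(\zeta)}\mc E(\zeta)\big].
\]
On $\mc Q$ we have $\|\mc E(\zeta)\|_2=\exp(|\zeta|^2\|v\|_H^2/2)\le e^{N/10}$. The function $F$ is $C^1$, because $\Phi$ is smooth in $L^p$ and $\operatorname{Im}\Phi\ge-N/10$ on $\Omega_0$. By Steps 1 and 2,
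\[
|F(\zeta)|\le e^{N/5-N\zeta_2},\qquad|\bar\pl F(\zeta)|\le C|\xi|e^{N/5-2N}.
\]
For real $\zeta$, the Cameron--Martin formula gives $|F(\zeta)-\mc I|\le\PP(\Omega_0^c)^{1/2}e^{N/10}\le e^{-9N/10}$.

Apply Green's formula to $F(\zeta)e^{-N\zeta^2/2}$ on $\mc Q$. On the top side and on the two vertical sides, the modulus of this function is at most
\[
\exp\Big(N\Big(\frac15-\zeta_2+\frac{\zeta_2^2-\zeta_1^2}2\Big)\Big)\le e^{-3N/10}.
\]
The area term is at most $C|\xi|e^{-N}$. Therefore
\[
|\mc I|\int_{-1}^1e^{-Nt^2/2}\,dt\le C|\xi|e^{-3N/10}.
\]
Since $|\xi|\le CN^{s_*}$, this proves \eqref{goal} and the theorem.\qed

\section{Optimality of the bounds}\label{s6}

\begin{thm}\label{thm3}
Let $m\ge1$ and $s\ge1$.
\begin{itemize}
\item[(a)] There are coefficients satisfying {\rm(A1)--(A5)} of \cite{ORS} such that $\PP\{\la_\tau\le\eps\}\ge\exp(-C\log^2\eps)$ for small $\eps$.
\item[(b)] There are coefficients satisfying {\rm(B)} and {\rm(H$_m$)} such that $\PP\{\la_\tau\le\eps\}\ge\exp(-C\eps^{-1/(2m-1)})$ for small $\eps$.
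\item[(c)] If $s'<\max\{s,m\}$, there are coefficients satisfying {\rm(G$_s$)} and {\rm(H$_m$)} for which $X(\tau)$ does not have Gevrey order $s'$.
\item[(d)] The conclusion of {\rm(c)} also holds if $m\ge3$, $s>2$ and $s'<m+(s-2)/2$.
\end{itemize}
\end{thm}

In particular, for $m\ge2$, assumptions (G$_s$) and (H$_m$) imply Gevrey order $m$ if and only if $s\le2$. The examples for (a)--(c) are state-dependent, while the one for (d) uses memory. All solutions below start at $0$.

\subsection{Coefficients of linear growth: proof of (a)}
Let $T=\tau=2$. Take a smooth $\varphi$ with $\varphi=0$ on $[0,1]$ and $\varphi(2)=1$. On $\R^2$, with first coordinate $x$, define
\[
b=(x/2,0),\qquad\sg_1=(\sqrt{1+x^2},0),\qquad\sg_2+\ii\sg_3=\Big(0,\frac{\varphi(t)e^{\ii x}}{1+x^2}\Big).
\]
All derivatives are bounded. At $t=2$ these fields span $\R^2$ everywhere, and
\[
[\sg_1,[\sg_1,\sg_2+\ii\sg_3]]=(0,-e^{\ii x}+o(1)),\qquad|x|\to\infty .
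\]
So (A1)--(A5) hold, with a constant lower bound in (A5).

The solution is $X^1=\sinh B^1$ and $X^2=\int\varphi\,(\operatorname{Re}F(B^1)\,dB^2+\operatorname{Im}F(B^1)\,dB^3)$, where $F(y)=e^{\ii\sinh y}/\cosh^2y$. We have $|F(y)|+|F'(y)|\le Ce^{-|y|}$. The event $\{\min_{[1,2]}B^1\ge R\}$ has probability at least $ce^{-R^2}$, and on it
\[
\E[(\gamma_\tau)_{22}\mid B^1]\le C\int_1^2(|F|^2+|F'|^2)(B^1_t)\,dt\le Ce^{-2R}.
\]
By Markov's inequality, $\PP\{\la_\tau\le2Ce^{-2R}\}\ge\frac c2e^{-R^2}$.\qed

\subsection{Bounded coefficients: proof of (b) and (c)}
Let $T=\tau=1$ and $f=\sin^{m-1}$. Consider $X=(B^1,Y)$, where
\begin{equation}\label{met}
dY=f(B^1)\,dB^2+\chi(Y)\,dB^3
\end{equation}
and $\chi$ is as in Section \ref{s2}, with $n=1$. Near the origin, the generator is modelled on the operator of M\'etivier \cite{Me}; see also \cite{Ch}. The brackets $\operatorname{ad}_{\sg_1}^j\sg_2=f^{(j)}e_2$, $0\le j<m$, are periodic and have no common zero. So (H$_m$) holds.

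Put
\[
E_t=e^{B^3_t-t/2},\qquad U_t=\int_0^tE^{-1}f(B^1)\,dB^2,\qquad U'_t=\int_t^1E^{-1}f'(B^1)\,dB^2,\qquad\bar Y=EU .
\]
Then $Y=\bar Y$ on $\{\|\bar Y\|\le1\}$, and
\begin{equation}\label{DY}
D_t\bar Y_1=E_1\big(U'_t,\ E_t^{-1}f(B_t^1),\ U_t\big).
\end{equation}
For $N\ge2$ let $\ell(t)=1-t+t/N$, so that $\int_0^1\ell^{-2}dt=N$. Define
\[
\mc B_N=\big\{|B^1_t|\le\tfrac12\min\{\ell(t),N^{-1/2}\},\ \ |B^3_t-m\log\ell(t)|\le\tfrac12\ \text{ for all }t\le1\big\}.
\]
On this event, $E\asymp\ell^m$, $|E^{-1}f(B^1)|\le C\ell^{-1}$ and $|E^{-1}f'(B^1)|\le C\ell^{-2}$.

\begin{lem}\label{ball}
We have $\PP(\mc B_N)\ge e^{-CN}$. On $\mc B_N$, the conditional probability given $(B^1,B^3)$ that $|U|\le\frac12$ and $|U'|\le1/\ell$ on $[0,1]$ is at least $e^{-CN}$.
\end{lem}

\begin{proof}
We use two facts. A continuous centred Gaussian martingale of total variance at most $\mc V$ has oscillation at most $\delta$ with probability at least $c\exp(-C\mc V/\delta^2)$. Also, closed symmetric convex sets are positively correlated under a centred Gaussian measure \cite{Ro}.

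Cover $[0,1]$ by the intervals $\{2^{-j-1}\le\ell\le2^{-j}\}$, $0\le j\le\log_2N$, whose lengths are at most $2^{-j}$. On the $j$-th interval, require the value of $|B^1|$ at the left end and the oscillation of $B^1$ to be at most $2^{-j-3}$. These events have probabilities at least $N^{-C}$ and $e^{-C2^j}$. Moreover, $\PP\{\|B^1\|\le\frac12N^{-1/2}\}\ge e^{-CN}$. The product of all these bounds is at least $e^{-CN}$. Since $\|m\log\ell\|_H^2\le m^2N$, the Cameron--Martin formula and symmetry give the bound $e^{-CN}$ for the condition on $B^3$.

Given $(B^1,B^3)$ in $\mc B_N$, the processes $U$ and $U'$ are jointly Gaussian, with total variances at most $CN$ and $CN^3$. The variance of $U'$ accumulated on the $j$-th interval is at most $C2^{3j}$. Require its initial value and its oscillation there to be at most $2^{j-1}$ in modulus. The probabilities are again at least $N^{-C}$ and $e^{-C2^j}$. The condition on $U$ has probability at least $e^{-CN}$, and we multiply as before.
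\end{proof}

On the event of Lemma \ref{ball} we have $\|\bar Y\|\le1$. By \eqref{DY},
\[
\la_\tau\le(\gamma_\tau)_{22}\le CN^{-2m}\int_0^1\ell^{-2}dt=CN^{1-2m}.
\]
This proves (b).

For (c), replace $\chi$ by $\sin$ in \eqref{met}. Then (G$_1$) and (H$_m$) hold. By It\^o's formula, the functions $u_k(t)=\E[e^{2\ii kY_t}\mid B^1]$, $k\ge0$, satisfy
\[
\dot u_k=\mc Lu_k:=\tfrac12k^2(u_{k+1}+u_{k-1}-2u_k)-2k^2f(B^1_t)^2u_k,\qquad u_k(0)=1 .
\]
The first term of $\mc L$ generates a symmetric birth and death chain. This chain is absorbed at $0$ after finitely many jumps, so it does not explode. The Feynman--Kac formula therefore applies to bounded solutions and subsolutions. It shows that $u_k\ge0$, and that $u\ge\psi$ whenever $0\le\psi\le1$ and $\dot\psi\le\mc L\psi$.

Take $\psi_k=\exp(-4k\ell^{m-1}-2m^2/\ell)$. On $\mc B_N$,
\begin{align*}
\dot\psi_k/\psi_k&=|\dot\ell|\big(4(m-1)k\ell^{m-2}-2m^2\ell^{-2}\big)\le2k^2\ell^{2m-2},\\
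\mc L\psi_k/\psi_k&=k^2\big(\cosh(4\ell^{m-1})-1\big)-2k^2f(B^1)^2\ge6k^2\ell^{2m-2}.
\end{align*}
With $N=\lceil k^{1/m}\rceil$ and $k\ge2$, we conclude that $\E e^{2\ii kY_1}\ge\PP(\mc B_N)\psi_k(1)\ge\exp(-Ck^{1/m})$. This excludes $s'<m$.

To exclude $1\le s'<s$, let $n=d=1$ and $b=\sg\sg'/2$. Take $1\le\sg\le2$ with uniform Gevrey bounds of order $s$, but not locally Gevrey of order $s'$. The distribution function of $X(1)$ is the normal distribution function evaluated at $\int_0^ydz/\sg(z)$. If the density were Gevrey of order $s'$, then $\sg$ would be so locally. This proves (c).\qed

\subsection{Loss of regularity caused by memory: proof of (d)}
Fix $0<\beta<(s-2)/2$ with $s'<m+\beta$, and put $s_1=s-1-2\beta>1$. We use \eqref{met} with a compactly supported $\chi$ of Gevrey order $s_1$. Let $\chi_0:\R\to[0,1]$ also have order $s_1$, be supported in $[-2,2]$, and equal $1$ on $[-1,1]$. We construct a Gevrey functional of the past that is correlated with $e^{-\ii\xi Y_1}$, and then put it in the drift.

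For large $N$, set
\[
K=\lceil N^\beta\rceil,\qquad M=N^2K^2,\qquad p=\lceil\log_2M\rceil,\qquad\xi_N=KN^m .
\]
For a path $x=(x^1,x^2,x^3)$, write $x_j=x(j/M)$, $\delta_jx=x_{j+1}-x_j$ and $\ell_j=\ell(j/M)$. Note that $\sum_{j<M}\ell_j^{-2}\le NM$. With a large constant $A$, define
\begin{gather*}
Q_1=\frac1{AN}\sum_{j\le M-2}\frac{|\delta_jx|^2}{\ell_j^2},\qquad
Q_2=\sum_{j\le M-1}\bigg[\Big(\frac{x^1_j}{\min\{\ell_j,N^{-1/2}\}}\Big)^{2p}+(x^3_j-m\log\ell_j)^{2p}\bigg],\\
S=\sum_{j\le M-2}H_j\,\delta_jx^2,\qquad H_j=\exp\big(x^3_{M-1}-x^3_j-\tfrac12(1-j/M)\big)f(x^1_j),\\
\Psi_N=\chi_0(Q_1)\chi_0(Q_2)e^{-\ii\xi_NS}.
\end{gather*}
Thus $S(B)$ is a Riemann sum for $\bar Y_1$, and $\Psi_N$ depends only on the path up to time $1-1/M$.

\begin{lem}\label{psi}
For large $N$,
\[
\|\pl^j\Psi_N\|\le e^{CN}C^jj!^s\quad\text{for all }j\ge0,\qquad|\E\,\Psi_N(B)e^{\ii\xi_NY_1}|\ge e^{-CN}.
\]
\end{lem}

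\begin{proof}
Let $x$ be in the support of $\Psi_N$, and let $y$ be a complex path with $\|y\|\le\varrho:=1/(NK^2)$. The polynomials $Q_1$ and $Q_2$ are bounded by $C$ at $x+y$. For $Q_1$ this follows from $M\varrho^2\le1$. For $Q_2$, the $\ell^{2p}$-norm of the underlying vector changes by at most $2N\varrho=2K^{-2}\le1/p$.

At $x+y$, the numbers $H_j$ and their partial derivatives are at most $CN^{-m}\ell_j^{-2}$. Consequently,
\[
|H_{j+1}-H_j|\le CN^{-m}\ell_j^{-2}\big(|\delta_j(x+y)|+1/M\big).
\]
By the Cauchy--Schwarz inequality, $\sum_j\ell_j^{-2}|\delta_j(x+y)|\le CN\sqrt M=CN^2K$. Using summation by parts for the variable $x^2$, we get $\|\pl S(x+y)\|\le CN^{2-m}K$. Hence $\xi_N|S(x+y)-S(x)|\le CN$. Cauchy's estimates and the chain rule for Gevrey functions now give
\[
\|\pl^j\Psi_N\|\le e^{CN}(C/\varrho)^jj!^{s_1}.
\]
Since $\varrho^{-1}\le CN^{1+2\beta}$ and $N^j\le e^Nj!$, the first bound follows.

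For the second bound, call a quantity \emph{negligible} if it is $O(e^{-qN})$ for every $q$. Let $o_j$ be the oscillation of $(B^1,B^3)$ on $[j/M,(j+1)/M]$, and let
\[
\mc G=\Big\{\sum_{j<M}\ell_j^{-2}o_j^2\le AN,\quad\max_jo_j\le N^{-1/2},\quad o_{M-1}\le1/K\Big\}.
\]
The variables $Mo_j^2$ are independent, with a fixed law that has an exponential moment. The weights $\ell_j^{-2}/M$ are at most $K^{-2}$, and their sum is at most $N$. So for large $A$ the first condition fails with probability at most $e^{-NK^2}$. The other two fail with probabilities at most $CMe^{-cNK^2}$ and $Ce^{-cN^2}$. Thus $\PP(\mc G^c)$ is negligible. In the same way, $\PP\{Q_1(B)>1\}$ is negligible.

On $\mc G\cap\{Q_2\le2\}$ we have $E\asymp\ell^m$ and, since $m\ge3$, $|f(B^1)|\le C/N$. As $\ell^{-m}$ increases, integration by parts gives $\|\bar Y\|\le C\|\int\ell^mE^{-1}f(B^1)\,dB^2\|$. Given $(B^1,B^3)$ in this event, $\|\bar Y\|>1$ therefore has probability at most $Ce^{-cN^2}$. Up to a negligible error,
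\[
\E\,\Psi_N(B)e^{\ii\xi_NY_1}=\E\,\chi_0(Q_2)e^{\ii\xi_N(\bar Y_1-S)}=\E\,\chi_0(Q_2)e^{-\xi_N^2\mc V/2},
\]
where $\mc V$ is the conditional variance of $\bar Y_1-S$ given $(B^1,B^3)$. The last integrand is non-negative.

On $\mc B_N\cap\mc G$ we have $Q_2\le2M4^{-p}\le1$. On the $j$-th interval, $j\le M-2$,
\[
|E_1E_t^{-1}f(B^1_t)-H_j|\le CN^{-m}\big(\ell_j^{-2}o_j+\ell_j^{-1}K^{-1}\big).
\]
On the last interval, the integrand $E_1E_t^{-1}f(B_t^1)$ is $O(N^{1-m})$. Hence
\[
\mc V\le CN^{-2m}\Big(\frac1M\sum_j\ell_j^{-4}o_j^2+\frac N{K^2}+\frac{N^2}M\Big)\le CN\xi_N^{-2}.
\]
Lemma \ref{ball} completes the proof.
\end{proof}

Let $B^4$ be a further independent Brownian motion. For large $l$, put $N_l=3^l$ and $\xi^l=\xi_{N_l}$. Let $F_l$ be the product of $\chi_0(x^4(\frac12)-5l)$ with the real or the imaginary part of $\Psi_{N_l}$. The first factor has expectation at least $e^{-Cl^2}$. So one of the two choices gives
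\[
|\E F_l(B)e^{\ii\xi^lY_1}|\ge e^{-C_4N_l}.
\]
Take $C_5>C_4$ large and $\theta_l\in\{0,1\}$, and set $F=\sum_l\theta_le^{-C_5N_l}F_l$. The $F_l$ have disjoint supports, so
\[
\E e^{\ii\xi(Y_1+F(B))}=\E e^{\ii\xi Y_1}+\sum_l\theta_lA_l(\xi),\qquad A_l(\xi)=\E\,e^{\ii\xi Y_1}\big(\exp(\ii\xi e^{-C_5N_l}F_l(B))-1\big).
\]
For large $l$, Taylor's formula gives
\[
|A_l(\xi^l)|\ge\xi^le^{-(C_4+C_5)N_l}-(\xi^l)^2e^{-2C_5N_l}\ge4e^{-2C_5N_l},\qquad\sum_{l'>l}|A_{l'}(\xi^l)|\le e^{-2C_5N_l}.
\]
We can therefore choose the $\theta_l$ successively so that
\begin{equation}\label{low}
|\E e^{\ii\xi^l(Y_1+F(B))}|\ge e^{-2C_5N_l}\ge\exp\big(-2C_5(\xi^l)^{1/(m+\beta)}\big).
\end{equation}

It remains to realize $Y_1+F(B)$ as a coordinate of a solution. Let $M_l$ be the value of $M$ for $N=N_l$, and put
\[
\psi(t,x)=\sum_l\theta_le^{-C_5N_l}M_l\,\ind_{[1-1/M_l,1]}(t)\,F_l(x).
\]
This map is non-anticipative, and $\int_0^1\psi\,dt=F$. For large $C_5$, Lemma \ref{psi} gives $\|\pl^j\psi\|\le C^{j+1}j!^s$. The process $X=\big(B^1,\dots,B^4,\,Y+\int_0^\cdot\psi(r,B)\,dr\big)$ solves \eqref{sde} in $\R^5$ with
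\begin{gather*}
b=\psi e_5,\qquad\sg_1=e_1,\qquad\sg_2=e_2+f(x^1(t))e_5,\\
\sg_3=e_3+\chi\Big(x^5(t)-\int_0^t\psi(r,x)\,dr\Big)e_5,\qquad\sg_4=e_4 .
\end{gather*}
The argument of $\chi$ satisfies \eqref{c2} with constants $C^{j+1}j!^s$, so the chain rule gives (G$_s$). Since $m\ge3$, the brackets $f^{(j)}(x^1(t))e_5$, $1\le j<m$, have no common zero, and (H$_m$) holds. By \eqref{low}, $X(1)$ does not have Gevrey order $s'$.\qed

\begin{thebibliography}{99}

\bibitem{BC} V. Bally, L. Caramellino, Regularity of Wiener functionals under a H\"ormander type condition of order one, \emph{Ann. Probab.} 45 (2017); arXiv:1307.3942.

\bibitem{BM} D. Bell, S.-E. Mohammed, Smooth densities for degenerate stochastic delay equations with hereditary drift, \emph{Ann. Probab.} 23 (1995), 1875--1894.

\bibitem{CE} R. Chhaibi, I. Ekren, A H\"ormander condition for delayed stochastic differential equations, \emph{Ann. H. Lebesgue} 3 (2020), 1023--1048.

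\bibitem{Ch} G. Chinni, On the sharp Gevrey regularity for a generalization of the M\'etivier operator, arXiv:2201.09446.

\bibitem{Da} B. Davis, On the $L^p$ norms of stochastic integrals and other martingales, \emph{Duke Math. J.} 43 (1976), 697--704.

\bibitem{DZ} M. Derridj, C. Zuily, Sur la r\'egularit\'e Gevrey des op\'erateurs de H\"ormander, \emph{J. Math. Pures Appl.} 52 (1973), 309--336.

\bibitem{Dy} E. M. Dyn'kin, The pseudoanalytic extension, \emph{J. Anal. Math.} 60 (1993), 45--70.

\bibitem{Got} F. G\"otze, Asymptotic expansions for bivariate von Mises functionals, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 333--355.

\bibitem{Gow} W. T. Gowers, A new proof of Szemer\'edi's theorem, \emph{Geom. Funct. Anal.} 11 (2001), 465--588.

\bibitem{KS1} S. Kusuoka, D. Stroock, Applications of the Malliavin calculus I, in \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, 1984, 271--306.

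\bibitem{KS2} S. Kusuoka, D. Stroock, Applications of the Malliavin calculus II, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985), 1--76.

\bibitem{MT} P. Malliavin, S. Taniguchi, Analytic functions, Cauchy formula, and stationary phase on a real abstract Wiener space, \emph{J. Funct. Anal.} 143 (1997), 470--528.

\bibitem{Me} G. M\'etivier, Non-hypoellipticit\'e analytique pour $D_x^2+(x^2+y^2)D_y^2$, \emph{C. R. Acad. Sci. Paris} 292 (1981), 401--404.

\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{ORS} A. Ohashi, F. Russo, E. Shamarova, Smoothness of densities for path-dependent SDEs under H\"ormander's condition, arXiv:2011.04089.

\bibitem{Ro} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.

\bibitem{Ta} A. Takeuchi, Malliavin calculus for degenerate stochastic functional differential equations, \emph{Acta Appl. Math.} 97 (2007), 281--295.

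\end{thebibliography}

\end{document}
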